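\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\title[Convergence of the prescribed Hermitian-Yang-Mills flow]{A short proof of the convergence of the prescribed Hermitian-Yang-Mills flow}
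\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a compact Gauduchon manifold, and assume that all coherent subsheaves of smaller rank have smaller degree than $E$. Xiong, Yang and Yau proved that for each positive-definite Hermitian tensor $P$ the flow
$$\frac{\p h}{\p t}=-\Lambda_{\om_g}\left(\sq R^h\right)+P$$
converges, from any initial metric, to a solution of $\Lambda_{\om_g}(\sq R^h)=P$. We give a short proof of this theorem. All maximum principle estimates along the flow come from one comparison lemma, which also reduces the problem to a solution that increases in time. If that solution is unbounded, a single identity for $\log\det(\id+h_0^{-1}h)$ shows that the directions in which it stays bounded form a subsheaf violating the hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

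\section{Introduction}

This paper concerns the prescribed Hermitian-Yang-Mills tensor equation
\begin{equation}\label{PHYM}
\Lambda_{\om_g}\left(\sq R^h\right)=P
\end{equation}
for a Hermitian metric $h$ on a holomorphic vector bundle $E$ over a compact connected Hermitian manifold $(M,\om_g)$. The equation was introduced by Wang, Yang and Yau \cite{WYY26a}. Its parabolic version
\begin{equation}\label{flow}
\frac{\p h}{\p t}=-\Lambda_{\om_g}\left(\sq R^h\right)+P
\end{equation}
is due to Xiong, Yang and Yau \cite{XYY26a}. The model for the existence theory is the theorem of Donaldson \cite{Don85,Don87} and Uhlenbeck--Yau \cite{UY86}, extended to Gauduchon metrics by Li--Yau \cite{LY87}.

\begin{theoremA}\label{DUY}
Every slope stable holomorphic vector bundle over a compact Gauduchon manifold carries a Hermitian-Einstein metric.
\end{theoremA}

For \eqref{PHYM}, the role of stability is played by a comparison of degrees rather than slopes:
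\begin{equation}\label{cond}
\deg_{\om_g}(\cF)<\deg_{\om_g}(E)\quad\text{for all coherent }\cF\subset E\text{ with }0\leq\rk(\cF)<\rk(E).
\end{equation}
Our purpose is to give a short proof of the following result, which is \cite[Theorem~1.1]{XYY26b}. As in Section~5 of that paper, the subsheaves to be tested are those of smaller rank.

\begin{thm}[Xiong--Yang--Yau]\label{main}
Assume that $\p\bp\om_g^{n-1}=0$, where $n=\dim_{\mathbb C}M$, and that $E$ satisfies \eqref{cond}. Let $P\in\Gamma(M,E^*\otimes\overline E^*)$ be a positive-definite Hermitian tensor and let $h_0$ be any Hermitian metric on $E$. Then \eqref{flow} has a unique smooth solution $h_t$, $0\le t<\infty$, starting at $h_0$. As $t\to\infty$, it converges in $C^\infty$ to a Hermitian metric $h_\infty$ with
$$\Lambda_{\om_g}\left(\sq R^{h_\infty}\right)=P.$$
\end{thm}

The main difficulty is to bound $h_t$ from above, and two ways of doing so are known. In \cite{XYY26b}, an unbounded solution is normalized by its largest eigenvalue, and its fractional powers are estimated as in \cite{UY86}. The evolution equation of the curvature is then used to select times at which a certain curvature integral has the right sign in the limit. Alternatively, one may first produce a metric with $\Lambda_{\om_g}(\sq R^h)>0$ and then apply \cite[Theorem~1.2]{XYY26a}. Such a metric was constructed by Li, Zhang and Zhang \cite{LZZ}, who solve the perturbed equation of \cite{UY86} and recover the Harder--Narasimhan filtration from its solutions by the method of Simpson \cite{Sim88}. It is also provided by \cite[Theorem~1.1]{WYY26b}, which combines a continuity method with the blow-up technique of \cite{UY86}.

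The proof given here has two steps.
\begin{enumerate}
\item We compare one solution of \eqref{flow} with a time-dependent multiple of another (Lemma~\ref{comparison}). This gives uniqueness, the bound on $\p_th$ and its exponential decay. It also shows that every solution lies below a multiple of an \emph{increasing} solution $k_t$. The latter satisfies $\Lambda_{\om_g}(\sq R^{k_t})\le P$ at all times.
\item Since $k_t$ increases, the endomorphisms $(\id+j^{-1}h_0^{-1}k_t)^{-1}$ converge at every point to a projection $\pi$, as $t\to\infty$ and then $j\to\infty$. One pointwise identity (Lemma~\ref{identity}) shows that $\pi$ is weakly holomorphic, that its degree is at least $\deg_{\om_g}(E)$, and that $\pi\neq\id$ if $k_t$ is unbounded.
\end{enumerate}
Thus no auxiliary elliptic equation has to be solved and no curvature evolution equation is computed. The normalized powers, the special choice of times and the Harder--Narasimhan filtration are not needed either.

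Besides standard PDE theory, we quote only the regularity theorem of Uhlenbeck--Yau for weakly holomorphic projections and the Chern--Weil formula for subsheaves. Both are stated in Section~\ref{background}, and both earlier routes depend on them as well. Neither Theorem~\ref{DUY} nor any result of \cite{LZZ,WYY26a,WYY26b,XYY26a,XYY26b} is used. In particular, we get a new proof of the following equivalences, known from \cite{LZZ,WYY26a,WYY26b,XYY26b}.

\begin{cor}\label{equiv}
For a holomorphic vector bundle $E$ over a compact Gauduchon manifold, the following statements are equivalent.
\begin{enumerate}
\item Condition \eqref{cond} holds.
\item Equation \eqref{PHYM} has exactly one solution for each positive-definite $P$.
\item Some Hermitian metric $h$ on $E$ has $\Lambda_{\om_g}(\sq R^h)>0$.
\end{enumerate}
\end{cor}

\begin{remark}
Several ideas below have earlier sources. A comparison principle for \eqref{flow}, and the monotonicity of solutions issuing from subsolutions, appear in \cite[Theorems~1.1 and~1.3]{XYY26a}. Lemma~\ref{comparison} is a quantitative form of that principle. It expresses contraction in Thompson's metric \cite{Tho63} and is proved by Hamilton's null vector argument \cite{Ham82}. The passage from uniform to smooth convergence goes back to \cite{Don85,Sim88}; we carry it out by a standard interpolation argument. Turning a blow-up into a weakly holomorphic projection is the strategy of \cite{UY86}. Lemma~\ref{identity} is the trace of the classical Gauss--Codazzi equation \cite{Kob87} for the diagonal in $(E,h)\oplus(E,h_0)$. The contribution of this paper is to apply that identity to an increasing solution, in place of the earlier blow-up analysis.
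\end{remark}

\section{Background materials}\label{background}

All metrics are smooth unless stated otherwise, and inequalities between Hermitian tensors are meant pointwise as quadratic forms. We put $\Delta=g^{i\bar j}\p_i\p_{\bar j}$ and integrate against $\om_g^n$. If $\om_g$ is \emph{Gauduchon}, that is, $\p\bp\om_g^{n-1}=0$, then $\int_M\Delta u=0$ for all smooth functions $u$.

In a local holomorphic frame we regard sections of $E$ as column vectors and a metric as a matrix, so that $h(u,v)=v^*hu$. The $(1,0)$-part of the Chern connection is $\p^h=\p+h^{-1}\p h$, and the Hermitian-Yang-Mills tensor is
\begin{equation}\label{S}
S^h:=\Lambda_{\om_g}\left(\sq R^h\right)=-\Delta h+g^{i\bar j}(\p_{\bar j}h)\,h^{-1}(\p_ih).
\end{equation}
Note that $S^{ch}=cS^h$ for constants $c>0$. We write $\tr_hQ=\tr(h^{-1}Q)$ for a Hermitian tensor $Q$. The endomorphism $K^h=h^{-1}S^h$ satisfies
\begin{equation}\label{trK}
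\tr K^h=-\Delta\log\det h .
\end{equation}

Near any $x\in M$ there is a holomorphic frame which is \emph{normal} for $h$, meaning that $h(x)=\id$ and $dh(x)=0$. Hence each $v\in E_x$ extends to a local holomorphic section $s$ with $\p^hs(x)=0$. Computing in a normal frame also gives the Bochner formula
\begin{equation}\label{bochner}
\Delta\,h(s,s)=|\p^hs|_h^2-S^h(s,s)
\end{equation}
for every local holomorphic section $s$.

By \eqref{S}, the flow \eqref{flow} is a strictly parabolic system with scalar principal part. It therefore has a smooth solution on $M\times[0,T)$, for some $T>0$, from any initial metric \cite[Chapter~15]{Tay11}.

Now let $\om_g$ be Gauduchon. The degree of a coherent sheaf $\cF$ is the integral of $\Lambda_{\om_g}(\sq R)$, where $R$ is the curvature of any metric on $\det\cF$. In particular $\deg_{\om_g}(E)=\int_M\tr K^h$. Fix a metric $h_0$ on $E$, and use it to define adjoints and norms. An element $\pi\in W^{1,2}(M,\operatorname{End}E)$ is a \emph{weakly holomorphic projection} if
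$$\pi=\pi^*=\pi^2\quad\text{and}\quad(\id-\pi)\,\bp\pi=0\quad\text{almost everywhere}.$$
Part (1) of the next theorem is due to Uhlenbeck--Yau \cite{UY86}; see also \cite{Pop05} and \cite[\S3.4]{LT95}. Part (2) is the Chern--Weil formula; see \cite[Proposition~2.3]{Bru01} for Gauduchon metrics.

\begin{thm}\label{UY}
Let $(E,h_0)$ be a Hermitian holomorphic vector bundle over a compact Gauduchon manifold.
\begin{enumerate}
\item A weakly holomorphic projection coincides almost everywhere with the orthogonal projection onto a saturated coherent subsheaf of $E$.
\item If $\cF\subset E$ is a saturated coherent subsheaf, and $\pi$ is the orthogonal projection onto $\cF$ on the open set where $\cF$ is a subbundle, then
\begin{equation}\label{CW}
\deg_{\om_g}(\cF)=\int_M\left(\tr\left(\pi K^{h_0}\right)-|\bp\pi|^2\right).
\end{equation}
\end{enumerate}
\end{thm}

\section{Convergence of bounded solutions}

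In this section $\om_g$ is any Hermitian metric and $P$ is positive-definite. The hypotheses on $a$ in the next two statements are therefore always satisfied by $a=0$.

\begin{lemma}\label{comparison}
Let $h_t$ and $k_t$ solve \eqref{flow} on $[0,T)$, and let $a\ge0$ be a constant with $ak_t<P$ for all $t$. If $h_0\le(1+\eps)k_0$ for some $\eps\ge0$, then
$$h_t\le\left(1+\eps e^{-at}\right)k_t\qquad\text{for all }t\in[0,T).$$
\end{lemma}

\begin{proof}
Fix $\delta>\eps$ and put $c(t)=1+\delta e^{-at}$. It suffices to show that $w_t=c(t)k_t-h_t$ stays positive-definite, and then to let $\delta\to\eps$.

We have $w_0>0$. Suppose that $t_1>0$ is the first time at which $w_{t_1}(v,v)=0$ for some $x\in M$ and $0\neq v\in E_x$. Extend $v$ to a local holomorphic section $s$ with $\p^{k_{t_1}}s(x)=0$. The function $f=w_t(s,s)$ is non-negative for $t\le t_1$ and vanishes at $(x,t_1)$, so $(\p_t-\Delta)f\le0$ at that point.

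On the other hand, \eqref{flow} and \eqref{bochner} give
$$(\p_t-\Delta)\,h_t(s,s)=P(s,s)-|\p^{h_t}s|^2_{h_t},$$
and likewise for $k_t$. Thus at $(x,t_1)$,
\begin{align*}
(\p_t-\Delta)f&=c'\,k_{t_1}(v,v)+(c-1)P(v,v)+|\p^{h_{t_1}}s|^2_{h_{t_1}}\\
&\ge\delta e^{-at_1}(P-ak_{t_1})(v,v)>0,
\end{align*}
which is a contradiction.
\end{proof}

\begin{cor}\label{speed}
Let $h_t$ solve \eqref{flow} on $[0,T)$, and choose $A>0$ so that $-Ah_0<P-S^{h_0}<Ah_0$.
\begin{enumerate}
\item If $a\ge0$ and $ah_t<P$ for all $t$, then
\begin{equation}\label{decay}
-Ae^{-at}h_t\le\p_th_t\le Ae^{-at}h_t .
\end{equation}
\item If $S^{h_0}<P$, then $\p_th_t\ge0$, and hence $S^{h_t}\le P$, for all $t$.
\end{enumerate}
\end{cor}

\begin{proof}
For small $\tau>0$, Taylor's formula gives $h_\tau\le(1+A\tau)h_0$ and $h_0\le(1+A\tau)h_\tau$. Apply Lemma~\ref{comparison} to the solutions $h_{t+\tau}$ and $h_t$, in both orders:
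$$h_{t+\tau}\le\left(1+A\tau e^{-at}\right)h_t,\qquad h_t\le\left(1+A\tau e^{-at}\right)h_{t+\tau}.$$
Subtracting $h_t$, dividing by $\tau$ and letting $\tau\to0$ proves (1). In case (2) we have $h_0\le h_\tau$ for small $\tau$, so the lemma with $a=\eps=0$ gives $h_t\le h_{t+\tau}$.
\end{proof}

\begin{prop}\label{smooth}
Let $h_t$ solve \eqref{flow} on $[0,T)$ and satisfy \eqref{decay}, where either $T<\infty$ and $a=0$, or $T=\infty$ and $a>0$. Then $h_t$ converges in $C^\infty$ to a Hermitian metric as $t\to T$.
\end{prop}

\begin{proof}
For $v\ne0$ we have $|\p_t\log h_t(v,v)|\le Ae^{-at}$, and this bound is integrable on $[0,T)$. Hence the $h_t$ are uniformly equivalent to $h_0$ and converge uniformly to a continuous metric. Moreover $S^{h_t}=P-\p_th_t$ is uniformly bounded.

Let $\nabla$ be the connection induced by $h_0$, and fix $p>2n$. By \eqref{S},
$$|g^{i\bar j}\nabla_i\nabla_{\bar j}h_t|\le C\left(1+|\nabla h_t|^2\right),$$
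so the elliptic $L^p$-estimate yields
$$\|h_t\|_{W^{2,p}}\le C\left(1+\|\nabla h_t\|_{L^{2p}}^2\right).$$
Apply the Gagliardo--Nirenberg inequality $\|\nabla w\|^2_{L^{2p}}\le C\|w\|_{C^0}\|w\|_{W^{2,p}}$ \cite{Nir59} to $w=h_t-h_{t_1}$. We get
$$\|h_t\|_{W^{2,p}}\le C_1\|h_t-h_{t_1}\|_{C^0}\|h_t\|_{W^{2,p}}+C_2(t_1),$$
where $C_1$ is independent of $t$ and $t_1$, and $C_2(t_1)$ is independent of $t$. By uniform convergence we can fix $t_1$ so that $C_1\|h_t-h_{t_1}\|_{C^0}\le\frac12$ for all $t\ge t_1$. Then $h_t$ is bounded in $W^{2,p}$, and therefore in $C^1$.

In a local frame, the flow reads
$$(\p_t-\Delta)h=P-g^{i\bar j}(\p_{\bar j}h)\,h^{-1}(\p_ih),$$
and the right-hand side is now bounded. We apply the interior estimates for scalar linear parabolic equations \cite[Chapters~IV and~VII]{Lie96} to each entry, on backward cylinders of a fixed size. The $L^p$-estimate and the Sobolev embedding bound $h$ and its first space derivatives in a parabolic H\"older norm. The right-hand side is then bounded in that norm, and repeated use of the Schauder estimates bounds all derivatives of $h$, uniformly as $t\to T$. By the Arzel\`a--Ascoli theorem, the convergence is smooth.
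\end{proof}

\begin{thm}\label{bounded}
For any initial metric $h_0$, the flow \eqref{flow} has a unique smooth solution on $[0,\infty)$. If $h_t\le Ch_0$ for a constant $C$ and all $t$, then $h_t$ converges in $C^\infty$ to a metric $h_\infty$ with $S^{h_\infty}=P$.
\end{thm}

\begin{proof}
Uniqueness is Lemma~\ref{comparison} with $a=\eps=0$. Suppose that the maximal existence time $T$ is finite. By Corollary~\ref{speed} with $a=0$ and Proposition~\ref{smooth}, the solution has a smooth limit metric at time $T$. Restarting the flow from this metric extends the solution, a contradiction.

If $h_t\le Ch_0$, choose $a>0$ with $aCh_0<P$. Then \eqref{decay} holds with this $a$, so $h_t$ converges smoothly by Proposition~\ref{smooth}. Finally, $P-S^{h_t}=\p_th_t\to0$ by \eqref{decay}.
\end{proof}

\section{The blow-up analysis for increasing subsolutions}

We fix a metric $h_0$ on $E$, which is used for all norms and adjoints in this section, and we write $K_0=K^{h_0}$.

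\begin{lemma}\label{identity}
For a Hermitian metric $h$ on $E$, put
$$H=h_0^{-1}h,\qquad\Pi=(\id+H)^{-1},\qquad B=\Pi^{-1/2}\,(\bp\Pi)\,(\id-\Pi)^{-1/2}.$$
Then $0<\Pi<\id$, and
\begin{equation}\label{key}
\Delta\log\det(\id+H)=|B|^2+\tr\big((\id-\Pi)K_0\big)-\tr_{h+h_0}S^h .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\Pi$ hold because $H$ is self-adjoint and positive. Fix $x\in M$, coordinates with $g_{i\bar j}(x)=\delta_{ij}$, and a frame normal for $h_0$ at $x$. At this point,
$$h=H,\qquad(h+h_0)^{-1}=\Pi,\qquad d(h+h_0)=dh,\qquad-\Delta h_0=K_0 .$$
Since $H^{-1}-\Pi=H^{-1}\Pi$, formula \eqref{S} gives
\begin{equation}\label{sum}
S^{h+h_0}=S^h+K_0-\sum_i(\p_{\bar i}h)\,H^{-1}\Pi\,(\p_{\bar i}h)^* .
\end{equation}
Next, $\p_{\bar i}\Pi=-\Pi(\p_{\bar i}h)\Pi$ and $\id-\Pi=H\Pi$, so the components of $B$ are
$$B_{\bar i}=-\Pi^{1/2}\,(\p_{\bar i}h)\,(H^{-1}\Pi)^{1/2}.$$
Multiplying \eqref{sum} by $\Pi$ and taking the trace, we obtain
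$$\tr K^{h+h_0}=\tr_{h+h_0}S^h+\tr(\Pi K_0)-|B|^2 .$$
By \eqref{trK}, the left-hand side equals $\tr K_0-\Delta\log\det(\id+H)$.
\end{proof}

\begin{thm}\label{blowup}
Let $\om_g$ be Gauduchon and let $P$ be positive-definite. Let $k_t$, $t\ge0$, be a non-decreasing family of Hermitian metrics on $E$ with $S^{k_t}\le P$. If there is no constant $C$ such that $k_t\le Ch_0$ for all $t$, then $E$ has a coherent subsheaf $\cF$ with
$$\rk(\cF)<\rk(E)\quad\text{and}\quad\deg_{\om_g}(\cF)\ge\deg_{\om_g}(E).$$
\end{thm}

\begin{proof}
Put $H_t=h_0^{-1}k_t$. The positive endomorphisms $H_t^{-1}$ are non-increasing in $t$, so they converge at every point to an endomorphism $N\ge0$. Let $\pi(x)$ be the orthogonal projection onto the image of $N(x)$.

For an integer $j\ge1$, denote by $\Pi_{j,t}$ and $B_{j,t}$ the tensors that Lemma~\ref{identity} attaches to $h=k_t/j$. For this metric $S^h\le P/j$, and so
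$$\tr_{h+h_0}S^h\le\tfrac1j\tr_{h+h_0}P\le\tfrac1j\tr_{h_0}P.$$
Hence \eqref{key} implies
\begin{equation}\label{ineq}
\Delta\log\det\left(\id+\tfrac1jH_t\right)\ge|B_{j,t}|^2+\tr\big((\id-\Pi_{j,t})K_0\big)-\tfrac1j\tr_{h_0}P .
\end{equation}

\smallskip
\noindent\emph{Step 1: $\pi\ne\id$ on a set of positive measure.}
The functions $u_t=\log\det(\id+H_t)$ are positive and non-decreasing in $t$, and $m_t=\sup_Mu_t\to\infty$ by assumption. By \eqref{ineq} with $j=1$, we have $\Delta u_t\ge-C$ with $C$ independent of $t$. The mean value inequality for subsolutions \cite[Theorem~9.20]{GT01}, applied in finitely many charts, gives
$$m_t\le C'\left(1+\int_Mu_t\right).$$
If $\lim_tu_t$ were finite almost everywhere, then $\int_Mu_t/m_t\to0$ by dominated convergence, contradicting this inequality. So $u_t\to\infty$ on a set of positive measure. On that set the least eigenvalue of $H_t^{-1}$ tends to $0$. Thus $N$ is singular there, and $\pi\ne\id$.

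\smallskip
\noindent\emph{Step 2: $\pi$ is a weakly holomorphic projection.}
At every point of $M$,
$$\Pi_{j,t}=jH_t^{-1}\left(\id+jH_t^{-1}\right)^{-1}\ \xrightarrow{\ t\to\infty\ }\ jN(\id+jN)^{-1}\ \xrightarrow{\ j\to\infty\ }\ \pi .$$
By dominated convergence, we can choose $t_j$ so that $\Pi_j:=\Pi_{j,t_j}$ is within $2^{-j}$ of $jN(\id+jN)^{-1}$ in $L^1$. These errors are summable, so $\Pi_j\to\pi$ almost everywhere.

Put $B_j=B_{j,t_j}$ and integrate \eqref{ineq}. The left-hand side integrates to zero because $\om_g$ is Gauduchon, and therefore
\begin{equation}\label{energy}
\limsup_{j\to\infty}\int_M|B_j|^2\le-\int_M\tr\big((\id-\pi)K_0\big).
\end{equation}
After passing to a subsequence, $B_j$ converges weakly in $L^2$ to some $B$. By definition,
$$\bp\Pi_j=\Pi_j^{1/2}\,B_j\,(\id-\Pi_j)^{1/2}.$$
The two outer factors are uniformly bounded. Since $\pi$ is a projection, they converge almost everywhere to $\pi$ and $\id-\pi$. Hence the right-hand side converges weakly in $L^2$ to $\pi B(\id-\pi)$, and
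\begin{equation}\label{limit}
\bp\pi=\pi B(\id-\pi)
\end{equation}
in the sense of distributions. Thus $\bp\pi\in L^2$. As $\pi$ is self-adjoint, also $\p^{h_0}\pi=(\bp\pi)^*\in L^2$, so $\pi\in W^{1,2}$. Finally, \eqref{limit} gives $(\id-\pi)\bp\pi=0$.

\smallskip
\noindent\emph{Step 3: the degree.}
Let $\cF$ be the subsheaf that Theorem~\ref{UY} associates with $\pi$. Its rank equals the rank of $\pi$ almost everywhere, so $\rk(\cF)<\rk(E)$ by Step~1. By \eqref{limit}, the weak lower semicontinuity of the norm, and \eqref{energy},
$$\int_M|\bp\pi|^2\le\int_M|B|^2\le-\int_M\tr\big((\id-\pi)K_0\big).$$
Substituting this in \eqref{CW}, we conclude that
\[
\deg_{\om_g}(\cF)\ge\int_M\tr(\pi K_0)+\int_M\tr\big((\id-\pi)K_0\big)=\deg_{\om_g}(E).\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{equiv}}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{bounded} provides the unique global solution $h_t$ starting at $h_0$, and it remains to bound $h_t$ from above. Choose $\eta\in(0,1)$ with $\eta S^{h_0}<P$, and let $k_t$ be the global solution of \eqref{flow} with $k_0=\eta h_0$. Since $S^{k_0}<P$, Corollary~\ref{speed}(2) shows that $k_t$ is non-decreasing and that $S^{k_t}\le P$. By Theorem~\ref{blowup} and hypothesis \eqref{cond}, there is a constant $C$ with $k_t\le Ch_0$ for all $t$. Lemma~\ref{comparison}, with $a=0$ and $1+\eps=\eta^{-1}$, now gives
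$$h_t\le\eta^{-1}k_t\le\eta^{-1}Ch_0 .$$
By Theorem~\ref{bounded}, $h_t$ converges smoothly to a metric $h_\infty$ with $S^{h_\infty}=P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Assume (1). Theorem~\ref{main} gives a solution of \eqref{PHYM}. Any two solutions $h$ and $k$ are stationary solutions of \eqref{flow}. Choose $a,\eps>0$ with $ak<P$ and $h\le(1+\eps)k$. Letting $t\to\infty$ in Lemma~\ref{comparison} gives $h\le k$, and by symmetry $h=k$. This proves (2), which clearly implies (3).

Assume (3), and let $\rk(\cF)<\rk(E)$. Passing to the saturation keeps the rank and does not decrease the degree, so we may suppose that $\cF$ is saturated. Then \eqref{CW}, applied with $h_0=h$, yields
\[
\deg_{\om_g}(E)-\deg_{\om_g}(\cF)\ge\int_M\tr\big((\id-\pi)K^h\big)>0.\qedhere
\]
\end{proof}

\end{document}
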